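\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\dd}{\mathbb D}
\newcommand{\pp}{\mathbb P}
\newcommand{\ev}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}
\newcommand{\rem}{\medskip\noindent\textbf{Remark.} }

\title{{\small\bf OPTIMAL GAUSSIAN APPROXIMATION OF BROWNIAN PARTICLE SYSTEMS INTERACTING THROUGH THEIR RANKS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study countably many Brownian particles on the line whose drifts and volatilities depend on their ranks. We couple the ordered particles with the additive stochastic heat equation so that the error is $O(\log(2+t+|k|))$, simultaneously for all times $t$ and ranks $k$, with exponential tails. No stationarity or reversibility is needed, and the volatilities may vary through all ranks. In particular, the leftmost particle of the Atlas model is a fractional Brownian motion up to an error $O(\log t)$, and no coupling achieves $o(\log t)$. The same upper bound holds for the tagged particle of Harris. This answers his question about the long-run behavior of its paths, and we also prove his conjecture that it is not a Markov process. The proof combines heat kernel averages in a frame that moves with the particles, and a Stieltjes transform barrier for the left edge.
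\end{abstract}

\section{Introduction}

Let $I$ be either $\nn=\{1,2,\dots\}$ or $\zz$, and fix numbers $\delta_k\in\rr$ and $\sigma_k>0$ for $k\in I$. This article is about the equations
\begin{equation}\label{sde}
dX_i(t)=\sum_{k\in I}1_{\{X_i\text{ has rank }k\text{ at time }t\}}\big(\delta_k\,dt+\sigma_k\,dW_i(t)\big),\qquad i\in I.
\end{equation}
The $W_i$ are independent standard Brownian motions, $X_i(0)$ is non-decreasing in $i$, and ties are broken by name. The particle of rank $k$ is located at
\begin{equation}\label{rank}
Y_k(t)=\inf\big\{y:\ \#\{j\le k:X_j(t)>y\}\le\#\{j>k:X_j(t)\le y\}\big\}.
\end{equation}
For $I=\nn$ this is the $k$-th position from the left. For $I=\zz$ it is the labeling under which the ordered paths are continuous and do not cross. We refer to Sarantsev \cite{Sa1,Sa2} for the construction of weak solutions. Our results apply to every weak solution.

Two examples are classical. In the system of Harris \cite{Ha} one has $I=\zz$, $\delta_k=0$ and $\sigma_k=1$, and the particles start from a unit Poisson process with an extra point $X_0(0)=0$. Harris proved that $t^{-1/4}Y_0(t)$ is asymptotically normal. He conjectured that $Y_0$ is not Markov and asked how its paths behave in the long run. In the \emph{Atlas model} one has $I=\nn$ and $\sigma_k=1$, and only the leftmost particle has a drift, $\delta_1>0$. Pal and Pitman \cite{PP} showed that independent exponential spacings of rate $2\delta_1$ are stationary for it.

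Pal and Shkolnikov \cite{PS} recorded both problems of Harris as open, and raised the question of the growth and fluctuations of the leftmost Atlas particle. As a first step they obtained stretched exponential concentration bounds for spacings and local times on a fixed time interval. They also pointed to unequal volatilities as a feature of real markets that their bounds leave out.

The scaling limits of these two examples are known. D\"urr, Goldstein and Lebowitz \cite{DGL} proved that the rescaled Harris particle converges weakly to a fractional Brownian motion of index $1/4$; see \cite{PeS} for the exclusion process. Dembo and Tsai \cite{DT} proved that the rescaled stationary Atlas model converges weakly to the stochastic heat equation with a Neumann boundary condition. They note that their proof does not cover equally spaced initial positions. Other stationary profiles are treated in \cite{BBR}, and the law of large numbers away from the equilibrium density in \cite{CDSS}. Quantitative bounds on equilibrium correlations for a class of reversible particle systems are given in \cite{GMN}. These results do not describe an individual path over an infinite horizon. Moreover, for general volatilities the dynamics is not reversible and no invariant law is explicit.

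We prove the counterpart for \eqref{sde} of the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT} on random walks. Put $S_0=0$ and $S_k-S_{k-1}=\sigma_k^2$.

\begin{assumption}\label{A1}
One has $\sup_{k\in I}|S_k-k|<\infty$. If $I=\zz$, all drifts vanish. If $I=\nn$, there is an $M$ such that $\delta_k=0$ for $k>M$, the sums $g_k=\delta_1+\dots+\delta_k$ are positive, and $g_M=1/2$.
\end{assumption}

The constants here are a normalization. Suppose that $I=\nn$, the drifts are eventually equal to $\delta$, and the $\sigma_k^2$ average to $\sigma^2$. With $\gamma=\sum_k(\delta_k-\delta)$, we subtract $\delta t$ and rescale the equilibrium density $2\gamma/\sigma^2$ to one. Eventually constant and eventually periodic volatilities are both allowed.

\begin{assumption}\label{A2}
There are $A\ge1$ and $x\ge1$ such that, almost surely, the numbers $u_k=Y_k(0)-k$ satisfy
\[
|u_j-u_k|\le A\Big(\sqrt{|j-k|\,w_{jk}}+w_{jk}\Big),\qquad w_{jk}=x+\log(2+|j|+|k|),\qquad j,k\in I.
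\]
\end{assumption}

The lattice and almost every Poisson configuration are of this kind. If the assumption holds for one $x$, it holds for all larger $x$.

Let $p_t$ be the centered Gaussian density of variance $t$. For $I=\zz$ set $\dd=\rr$ and $\mathbf p_t(z,y)=p_t(y-z)$. For $I=\nn$ set $\dd=[0,\infty)$ and $\mathbf p_t(z,y)=p_t(y-z)+p_t(y+z)$. Let $u$ be the linear interpolation of $(u_k)$; if $I=\nn$, we put $u=u_1$ on $[0,1]$ and extend $u$ evenly. For a white noise $\xi$ on $(0,\infty)\times\dd$, the solution of the stochastic heat equation started from $u$ is
\begin{equation}\label{she}
U(t,z)=\int_\dd\mathbf p_t(z,y)u(y)\,dy+\int_0^t\!\!\int_\dd\mathbf p_{t-s}(z,y)\,\xi(ds,dy).
\end{equation}

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold. On an extension of the probability space there is a white noise $\xi$, independent of the initial positions and the same for all $x$, such that
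\[
\pp\Big(|Y_k(t)-k-U(t,k)|\le C\big(x+\log(2+t+|k|)\big)\ \text{ for all }t\ge0,\ k\in I\Big)\ge1-Ce^{-x}.
\]
The constant $C$ depends only on $A$ and on the coefficients.
\end{theorem}

To state the consequences for a single particle, put $\nu=1$ if $I=\zz$ and $\nu=2$ if $I=\nn$. For $v\ge0$, let $\Gamma$ denote a continuous centered Gaussian process with
\begin{equation}\label{cov}
\ev\,\Gamma(s)\Gamma(t)=\frac{\nu}{\sqrt{2\pi}}\Big[\sqrt{t+s}-\sqrt{|t-s|}+v\big(\sqrt t+\sqrt s-\sqrt{t+s}\big)\Big].
\end{equation}
For $v=1$ this is a multiple of the fractional Brownian motion of index $1/4$.

\begin{theorem}\label{single}
Let Assumption \ref{A1} hold. Suppose that the initial spacings are independent, each with a finite exponential moment, and that all but finitely many share a law with mean $1$ and variance $v\ge0$. Fix $k\in I$.
\begin{enumerate}
\item[(a)] There are a constant $C$ and a coupling with $\Gamma$ such that, for all $x\ge1$,
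\[
\pp\Big(|Y_k(t)-Y_k(0)-\Gamma(t)|\le C\big(x+\log(2+t)\big)\ \text{ for all }t\ge0\Big)\ge1-Ce^{-x}.
\]
\item[(b)] Almost surely, for both signs,
\[
\limsup_{t\to\infty}\frac{\pm Y_k(t)}{t^{1/4}\sqrt{\log\log t}}=\Big(\frac{2\nu}{\sqrt\pi}\big(1+(\sqrt2-1)v\big)\Big)^{1/2}.
\]
\item[(c)] If $I=\nn$, then under every coupling with $\Gamma$, almost surely,
\[
\liminf_{T\to\infty}\frac1{\log T}\sup_{t\le T}|Y_1(t)-\Gamma(t)|>0.
\]
\end{enumerate}
\end{theorem}

Harris's system and the stationary Atlas model have $v=1$, and equally spaced particles have $v=0$. For Harris's system the constant in (b) is $(8/\pi)^{1/4}$. Every other path property of fractional Brownian motion that is insensitive to logarithmic errors carries over too, for instance Chung's law \cite{MR}. The other problem of Harris has a short solution.

\begin{theorem}\label{markov}
In Harris's system, $Y_0$ is not a Markov process, even if time-dependent transition probabilities are allowed.
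\end{theorem}

\rem The proof of Theorem \ref{main} also bounds all spacings at all times by $C(x+\log(2+t+|k|))$. For $I=\nn$, summing \eqref{ranked} below over the first $k$ ranks turns the theorem into a Gaussian approximation of the collision local times. We do not prove an analogue of (c) for $I=\zz$, and we do not treat densities other than the equilibrium one when $I=\nn$.

\rem As in \cite{DT}, we test the empirical measure against integrated heat kernels, which eliminates the local times. In a fixed frame this describes the current through a point. Converting that current into a position costs about $t^{1/8}$, the square root of the displacement. We instead recenter the test function at each dyadic scale. Each scale then costs $O(1)$ on average, and the costs at different scales are nearly independent. The regularity of the configuration needed for this is supplied by a self-improving bound, so no invariant law enters. At the left edge that bound is closed by two inequalities of opposite signs and by the barrier function of Batson, Spielman and Srivastava \cite{BSS}, which Lee and Vempala \cite{LV} combined with It\^o calculus in another setting.

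\medskip
Section \ref{sec2} collects facts on the ordered particles and on Gaussian concentration. Section \ref{sec3} contains the estimate in the moving frame, and Section \ref{sec4} deals with the left edge. The three theorems are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Until the end of Section \ref{sec51}, Assumptions \ref{A1} and \ref{A2} are in force, and $C$ denotes constants that depend only on $A$ and the coefficients.

\subsection{The ordered particles}

We use two properties of a solution. First, \eqref{rank} gives
\begin{equation}\label{sandwich}
\inf_{j\ge k}X_j(t)\le Y_k(t)\le\sup_{j\le k}X_j(t).
\end{equation}
Second (see \cite[Section 3.1]{Sa1} and \cite{Sa2}), there are independent standard Brownian motions $B_k$ such that
\begin{equation}\label{ranked}
dY_k=\delta_k\,dt+\sigma_k\,dB_k+\tfrac12dL_{k-1}-\tfrac12dL_k.
\end{equation}
Here $L_k$ is continuous and non-decreasing, it grows only when $Y_k=Y_{k+1}$, and $L_0=0$ if $I=\nn$. The local times therefore cancel in It\^o's formula for a symmetric function of the particles.

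Take an independent white noise and replace its averages over the cells $(S_{k-1},S_k]$, so as to obtain a white noise $\xi$ with
\begin{equation}\label{noise}
\xi\big((0,t]\times(S_{k-1},S_k]\big)=\sigma_kB_k(t),\qquad t\ge0,\ k\in I.
\end{equation}
This is the coupling of Theorem \ref{main}. We set
\[
e_k(t)=Y_k(t)-k-U(t,k),\qquad w(t,y)=x+\log(2+t+|y|).
\]
Each $e_k$ is continuous and vanishes at time $0$.

A \emph{target} is a pair $(t,z)$ with $t\in\nn$ and $z\in I\cup\{0\}$. When a target is given, we write $w=w(t,z)$ and
\[
\rho_\ell(y)=1+\frac{|y-z|}\ell\quad(I=\zz),\qquad\rho_\ell(y)=1+\frac{\big||y|-z\big|}\ell\quad(I=\nn).
\]
Since $\log(1+d)\le\log(1+\ell)+d/\ell$, we have
\begin{equation}\label{wrho}
w(s,y)\le3w\rho_\ell(y),\qquad s\le t,\quad1\le\ell\le e^w.
\end{equation}
Assumption \ref{A2} therefore yields
\begin{equation}\label{ureg}
|u(y)-u(z)|\le C\sqrt{\ell w}\,\rho_\ell(y),\qquad y\in\rr,\quad w\le\ell\le e^w.
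\end{equation}

\begin{lemma}\label{crude}
For each $T$, almost surely $\sup_{s\le T}|Y_k(s)-Y_k(0)|\le Cw(0,k)$ for all but finitely many $k$.
\end{lemma}

\begin{proof}
The coefficients are bounded. By the Borel--Cantelli lemma there is thus a finite random $R$ with $|X_j(s)-X_j(0)|\le R+\log(2+|j|)$ for all $j$ and $s\le T$. For large $|k|$, apply \eqref{ureg} to the target $(1,k)$, with $\ell$ a large multiple of $w$. This gives $|u_j-u_k|+\log(2+|j|)\le|j-k|+Cw(0,k)$ for all $j$. Now use \eqref{sandwich}.
\end{proof}

In particular, $Y_k(s)=k+o(|k|)$ uniformly for $s\le T$. Summing \eqref{ranked} then shows that $L_k(T)=O(k^2)$. So It\^o's formula may be applied to the series below, whose terms have Gaussian decay, by truncating and passing to the limit.

\subsection{Some facts about Gaussian concentration}

\begin{lemma}\label{mart}
Let $\cM$ be a continuous local martingale and $w\ge1$. With probability at least $1-e^{-4w}$,
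\[
|\cM(s)-\cM(s')|\le C\Big(w+\sqrt{w\big(\langle\cM\rangle(s)-\langle\cM\rangle(s')\big)}\Big)
\]
for all $s'\le s$ such that $\langle\cM\rangle(s)\le e^{2w}$.
\end{lemma}

\begin{proof}
By a time change it suffices to treat a Brownian motion on $[0,e^{2w}]$. Its oscillation on $[i,j]$ exceeds $C\sqrt{(j-i)w}$ with probability at most $e^{-12w}$. Take a union bound over the integers $0\le i<j\le e^{2w}+1$.
\end{proof}

For a target $(t,z)$, define the oscillation of $U$ at scale $\ell$ by
\[
\Omega_\ell=\sup\Big\{\frac{|U(s,y)-U(s',z)|}{\rho_\ell(y)}:\ y\in\dd,\ \ s,s'\in[(t-4\ell^2)_+,t]\Big\}.
\]
It is non-decreasing in $\ell$. The second bound in the next lemma says that the scales cannot all be atypical at once.

\begin{lemma}\label{gauss}
With probability at least $1-e^{-4w}$,
\[
\Omega_\ell\le C\sqrt{\ell w}\quad\text{for }w\le\ell\le e^w,\qquad\text{and}\qquad\sum_{\ell=2^j\in[w,2\sqrt t]}\frac{\Omega_\ell^2}\ell\le Cw.
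\]
\end{lemma}

\begin{proof}
We treat the two terms of \eqref{she} separately.

\step1 The first term is $p_s*u$. By \eqref{ureg},
\begin{equation}\label{heatu}
|p_s*u(y)-u(z)|\le C\sqrt{\ell w}\,\rho_\ell(y),\qquad s\le16\ell^2.
\end{equation}
This gives the first bound when $\ell\ge\sqrt t/4$. Now let $w\le\ell<L/4$, where $L=\sqrt t$, so that only times $s\ge3t/4$ matter. Differentiating the kernel and using \eqref{ureg} at scale $L$, we find
\[
|\partial_y(p_s*u)(y)|\le C\sqrt{w/L}\quad\text{for }|y-z|\le L,\qquad|\partial_s(p_s*u)(z)|\le CL^{-1}\sqrt{w/L}.
\]
For $|y-z|\ge L$ we use \eqref{heatu} at scale $L$. The contribution to $\Omega_\ell$ is thus at most $C\ell\sqrt{w/L}$. In all cases the contribution to $\Omega_\ell^2/\ell$ is at most $Cw\min(1,\ell/\sqrt t)$, which implies both bounds.

\step2 Let $V(s,y)=\int_0^s\int_\dd p_{s-s'}(y-y')\,\xi(ds',dy')$. The second term of \eqref{she} is $V(s,y)$ or $V(s,y)+V(s,-y)$, and the reflected field is handled in the same way as $V$. It suffices to show that
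\[
\mathcal N^2=\sum_{\ell=2^j\in[1,2e^w]}\frac{\Omega_\ell(V)^2}\ell
\]
is at most $Cw$ with the required probability, where $\Omega_\ell(V)$ is defined with $V$ in place of $U$.

The increments of $V$ have variance at most $C(|y-y'|+|s-s'|^{1/2})$. Dudley's bound on the boxes $|y-z|\le2^m\ell$ gives $\ev\,\Omega_\ell(V)^2\le C\sum_{m\ge0}4^{-m}2^m\ell\le C\ell$. Hence $\ev\,\mathcal N^2\le Cw$.

Next, $\mathcal N$ is the supremum of the centered Gaussian variables
\[
\sum_\ell\alpha_\ell\,\frac{V(s_\ell,y_\ell)-V(s_\ell',z)}{\sqrt\ell\,\rho_\ell(y_\ell)},\qquad\sum_\ell\alpha_\ell^2\le1,
\]
where $s_\ell,s'_\ell,y_\ell$ range as in the definition of $\Omega_\ell$. We claim that their variances are bounded by $C$. Extending the noise to all of $\rr^2$ can only increase a variance, and we can then use Plancherel's identity. The space-time Fourier transform of $p_s(y)1_{\{s>0\}}$ is $(i\omega+\theta^2/2)^{-1}$. With $\lambda=|\theta|+|\omega|^{1/2}$, its modulus is at most $C\lambda^{-2}$, and $d\omega\,d\theta$ becomes a multiple of $\lambda^2d\lambda$. Moreover,
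\[
\big|e^{i(\omega s_\ell+\theta y_\ell)}-e^{i(\omega s'_\ell+\theta z)}\big|\le C\rho_\ell(y_\ell)\min(1,\ell\lambda).
\]
Put $f(y)=\min(y^{1/2},y^{-1/2})$, so that $\sum_\ell f(\ell\lambda)\le C$. By the Cauchy--Schwarz inequality, the variance is at most
\[
C\int_0^\infty\Big(\sum_\ell|\alpha_\ell|f(\ell\lambda)\Big)^2\frac{d\lambda}\lambda\le C\sum_\ell\alpha_\ell^2\int_0^\infty f(\ell\lambda)\frac{d\lambda}\lambda\le C.
\]
Borell's inequality \cite{Le} now gives $\pp(\mathcal N>\ev\mathcal N+y)\le e^{-y^2/C}$. Take $y=C\sqrt w$.
\end{proof}

\section{Heat kernel averages in a moving frame}\label{sec3}

Let $\kappa$ be a large constant, to be fixed in Section \ref{sec51}. We may assume that $x$ is large in terms of $\kappa$, since Theorem \ref{main} is trivial for bounded $x$. From now on the constants $C$ do not depend on $\kappa$ or $x$. Define
\[
\tau=\inf\{s\ge0:\ |e_k(s)|\ge\kappa^{12}w(s,k)\text{ for some }k\in I\}.
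\]
We shall show that, up to time $\tau$, the factor $\kappa^{12}$ improves to $C\kappa^{11}$.

At most five martingales will be attached to each target. Let $\mathcal G$ be the event that, for every target, the conclusion of Lemma \ref{gauss} holds and the conclusion of Lemma \ref{mart}, with $w=w(t,z)$, holds for these martingales. Then
\begin{equation}\label{good}
\pp(\mathcal G^c)\le6\sum_{t,z}e^{-4w(t,z)}\le Ce^{-x}.
\end{equation}
\emph{All estimates in Sections \ref{sec3} and \ref{sec4} are made on $\mathcal G$ and at times $s\le\tau$.}

Fix a target. Let $b$ be the power of two in $[\kappa^{16}w,2\kappa^{16}w)$, and put
\[
a=\kappa^9w,\qquad r=r(s)=t+a^2-s,\qquad s_*=(t+a^2-b^2)_+.
\]
Thus $a^2\le r\le b^2$ on $[s_*,t]$, and this interval contains $[t-1,t]$.

Let $b\le\ell\le e^w$, let $s,s'\in[(t-4\ell^2)_+,t]$, and take the \emph{shift} $c=U(s',z)$. By \eqref{wrho} and the definition of $\tau$,
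\begin{equation}\label{apriori}
|Y_k(s)-c-k|\le O_\ell\,\rho_\ell(k),\qquad O_\ell:=3\kappa^{12}w+\Omega_\ell\le\ell/4.
\end{equation}
Lemma \ref{gauss} gives
\begin{equation}\label{sums}
\Omega_b\le C\kappa^8w,\qquad O_b\le4\kappa^{12}w,\qquad\sum_{\ell=2^j\in[b,2\sqrt t]}\frac{O_\ell^2}\ell\le C\kappa^8w.
\end{equation}
Define
\[
\Delta(y)=\#\{k:\ k\le y<Y_k(s)-c\}-\#\{k:\ Y_k(s)-c\le y<k\}.
\]
The function $\rho_\ell$ is $\ell^{-1}$-Lipschitz. Hence $\rho_\ell(y)$ and $\rho_\ell(k)$ are comparable whenever $|y-k|\le\ell\rho_\ell(k)/2$, and \eqref{apriori} implies
\begin{equation}\label{Delta}
|\Delta(y)|\le CO_\ell\,\rho_\ell(y).
\end{equation}

We average $\Delta$ against one of two kernels $q_r$, both of which satisfy $\partial_rq_r=\frac12q_r''$. The \emph{standard kernel} is $q_r(y)=\mathbf p_r(z,y)$, $y\in\rr$. It obeys
\begin{equation}\label{kernel}
|q_r^{(j)}(y)|\le Cr^{-(1+j)/2}\rho_{\sqrt r}(y)^{-4},\qquad j=0,1,2.
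\end{equation}
When $I=\nn$ and $z=0$ we also use the \emph{displaced kernel}
\[
q_r(y)=\frac1E\int_{-2E}^0p_r(y-y')\,dy',\qquad E=9\kappa^{12}w.
\]
Both kernels satisfy $q_r\le Cr^{-1/2}$ and $\int|q_r''|\le C/r$. For $r\le b^2$ they also satisfy $\int q_r\rho_b\le C$ and $\int|q_r'|\rho_b\le Cr^{-1/2}$. Set
\begin{align*}
H(s)&=\sum_{k\in I}\int_k^{Y_k(s)-c}q_r(y)\,dy=\int_\rr q_r(y)\Delta(y)\,dy,\\
\cB(s)&=\sum_{k=1}^M\delta_k\big[q_r(Y_k(s)-c)-q_r(0)\big],
\end{align*}
with $\cB=0$ if $I=\zz$.

\begin{prop}\label{frame}
Take the shift $c=U(s_*,z)$ and either kernel. Then
\[
\Big|H(s)-\int_{s_*}^s\cB(s')\,ds'\Big|\le C\kappa^8w,\qquad s_*\le s\le t\wedge\tau.
\]
\end{prop}

\begin{proof}
We compute $dH$, bound $H(s_*)$ by moving the frame, and then keep the frame fixed.

\step1 Consider a time interval on which the shift is constant and known at the left endpoint. By It\^o's formula and \eqref{ranked}, the drift of $H$ is
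\[
\sum_k\delta_kq_r(Y_k-c)+\frac12\sum_k(\sigma_k^2-1)q_r'(Y_k-c)+\frac12\sum_kq_r'(k).
\]
Summation by parts turns the second sum into $\sum_k(S_k-k)[q_r'(Y_k-c)-q_r'(Y_{k+1}-c)]$. Since the particles are ordered, this is at most $C\int|q_r''|\le C/r$ in absolute value. The third sum equals $\int_\dd q_r'+O(1/r)$, and the integral is $-q_r(0)$ if $I=\nn$ and $0$ if $I=\zz$. As $g_M=1/2$ in the first case, we get
\begin{equation}\label{ito}
dH=\sum_k\sigma_kq_r(Y_k-c)\,dB_k+\big(\cB+O(1/r)\big)ds.
\end{equation}
Note that $\int_0^tds/r\le w$.

\step2 We show that $|H(s_*)|\le C\kappa^8w$. If $s_*=0$, all $e_k(s_*)$ vanish. Then \eqref{Delta} holds with $\Omega_b+1$ in place of $O_b$, and the claim follows from \eqref{sums}.

Let $s_*>0$, and consider the standard kernel first. Split $[0,s_*]$ into the intervals $J_\ell$ on which $\ell^2\le r\le4\ell^2$, for $\ell=b,2b,4b,\dots$. Only scales $\ell\le2\sqrt t$ occur. On $J_\ell$ use the shift $c=U(\min J_\ell,z)$, and at time $s_*$ switch to $U(s_*,z)$. We compare $c+H$ with
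\[
m(s)=\int_\dd q_r(y)U(s,y)\,dy,\qquad\text{for which}\qquad dm=\int_\dd q_r(y)\,\xi(ds,dy)
\]
by \eqref{she}. There are four contributions to $c+H-m$. In each we use \eqref{apriori}, \eqref{kernel} and $\sum_k\rho_\ell(k)^{-2}\le C\ell$.

\emph{The initial value.} Let $0\in J_\ell$. We have $\int_\dd q_r=1$, so for suitable points $y_k$ between $k$ and $Y_k(0)-c$,
\[
(c+H-m)(0)=\sum_k\int_{k-1}^k\big[q_r(y_k)(u_k-c)-q_r(y)(u(y)-c)\big]dy.
\]
Here $|q_r(y_k)-q_r(y)|\le CO_\ell\ell^{-2}\rho_\ell(k)^{-3}$, $|u_k-c|\le O_\ell\rho_\ell(k)$ and $|u(y)-u_k|\le Cw\rho_\ell(k)$. The total is at most $C(O_\ell^2/\ell+w)$.

\emph{The changes of shift.} At the right endpoint of $J_\ell$ we pass from $c$ to a new shift $c'$. Both satisfy \eqref{apriori} at scale $\ell$, and $|c'-c|\le O_\ell$. The jump of $c+H$ equals
\[
(c'-c)\Big(1-\sum_kq_r(y_k)\Big)=(c'-c)\sum_k\int_{k-1}^k\big[q_r(y)-q_r(y_k)\big]dy
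\]
for points with $|y_k-k|\le O_\ell\rho_\ell(k)$. It is at most $CO_\ell^2/\ell$ in absolute value.

\emph{The drift.} For $I=\nn$ the standard kernel is even, so $q_r'(0)=0$. Taylor's formula gives $|\cB|\le CO_\ell^2\ell^{-3}$ on $J_\ell$. The integral of $|\cB|$ over $J_\ell$ is at most $CO_\ell^2/\ell$.

\emph{The martingale.} By \eqref{noise} and \eqref{ito}, the martingale part of $H-m$ is
\[
\sum_k\int\!\!\int_{S_{k-1}}^{S_k}\big[q_r(Y_k-c)-q_r(y)\big]\,\xi(ds,dy).
\]
The $k$-th cell lies within a bounded distance of $k$. On $J_\ell$ the quadratic variation therefore grows at a rate of at most $CO_\ell^2\ell^{-3}$, and so by at most $CO_\ell^2/\ell$ in total.

We sum over $\ell$ using \eqref{sums}, and apply Lemma \ref{mart} to the martingale on $[0,s_*]$. The result is $|(c+H-m)(s_*)|\le C\kappa^8w$. Also $|m(s_*)-U(s_*,z)|\le C\Omega_b\le C\kappa^8w$. This proves the claim for the standard kernel.

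At $r=b^2$, the difference of the two kernels has norm at most $CE/b$ in $L^1(\rho_b(y)dy)$. By \eqref{Delta}, the two values of $H(s_*)$ differ by at most $CO_bE/b\le C\kappa^8w$.

\step3 On $[s_*,t]$ the shift is $U(s_*,z)$. By \eqref{Delta},
\[
\sum_kq_r(Y_k-c)=\sum_kq_r(k)+\int q_r'\Delta\le C\big(1+O_br^{-1/2}\big).
\]
The martingale in \eqref{ito} thus has quadratic variation at most
\[
C\int_{a^2}^{b^2}\big(r^{-1/2}+O_br^{-1}\big)dr\le C\kappa^{16}w.
\]
By Lemma \ref{mart} it is bounded by $C\kappa^8w$. Together with \eqref{ito} and Step 2, this proves the proposition.
\end{proof}

\section{The leftmost particles}\label{sec4}

Let $I=\nn$. A direct use of \eqref{apriori} bounds $\int\cB$ only by $C\kappa^{12}w$, which is no improvement. The gain has to come from the restoring effect of the drift.

\begin{prop}\label{edge}
For $s\le\tau$ and $k\le M$ one has $|Y_k(s)-U(s,0)|\le C\kappa^{11}w(s,0)$.
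\end{prop}

\begin{proof}
We use the targets $(t,0)$ and the shifts $c=U(s_*,0)$. Recall that $|U(s,0)-c|\le\Omega_b\le C\kappa^8w$ on $[s_*,t]$, and note that $w\le2w(s,0)$ on $[t-1,t]$. A bound proved on $[t-1,t]$ for every $t$ can thus be restated in terms of $U(s,0)$ and $w(s,0)$, and then used on all of $[s_*,t]$. Put $g=\min_kg_k>0$.

\step1 \emph{The first $M$ particles stay together.} Fix $N>M/(2g)$. Then $N>M$, and $g_k>kg_N/N$ for all $k<N$. Let $\bar Y$ be the mean of $Y_1,\dots,Y_N$, and let $R^2=1+\sum_{k\le N}(Y_k-\bar Y)^2$. In It\^o's formula for $R$, the local times $L_1,\dots,L_{N-1}$ cancel and $L_N$ enters with a non-positive coefficient. The second order terms are at most $C/R$, and
\[
\sum_{k\le N}\delta_k(Y_k-\bar Y)=-\sum_{k<N}\Big(g_k-\frac kNg_N\Big)(Y_{k+1}-Y_k)\le-\frac{R-1}C.
\]
So above a constant level, $R$ has drift at most $-1/C$. Its quadratic variation grows at a bounded rate, and $R(0)\le Cw$. Apply Lemma \ref{mart} between a time $s\le t$ and the last earlier time at which $R$ was below that level, or time $0$ if there is none. This gives $R(s)\le Cw$, and hence
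\begin{equation}\label{cluster}
Y_M(s)-Y_1(s)\le Cw,\qquad s\le t.
\end{equation}

\step2 \emph{The upper bound.} The standard kernel is now $q_r=2p_r$, which is maximal at $0$. By \eqref{cluster},
\[
\cB\le\tfrac12\big[q_r(Y_1-c)-q_r(0)\big]+Cw/r\le Cw/r.
\]
The integral of the right-hand side over $[s_*,t]$ is at most $Cw\log\kappa$. Proposition \ref{frame} gives $H(s)\le C\kappa^8w$.

Let $s\in[t-1,t]$, so that $a^2\le r\le a^2+1$. Suppose that $Y_1(s)-c>\kappa a$. Then $\Delta(y)=\lfloor y\rfloor_+$ for $y\le\kappa a$, and by \eqref{Delta},
\[
H(s)\ge2\int_0^{\kappa a}p_r(y)\lfloor y\rfloor\,dy-CO_b\int_{\kappa a}^\infty p_r\rho_b\ge\frac a2-Cw.
\]
Since $a=\kappa^9w$, this is impossible for large $\kappa$. With \eqref{cluster} we conclude that
\begin{equation}\label{upper}
Y_M(s)\le U(s,0)+C\kappa^{10}w(s,0),\qquad s\le\tau.
\end{equation}

\step3 \emph{Few particles are far to the left.} Take the displaced kernel, which is decreasing on $[-E,\infty)$. By \eqref{apriori} and \eqref{upper}, on $[s_*,t]$ we have
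\[
-E\le Y_1-c\le Y_M-c\le C\kappa^{10}w\le E.
\]
Monotonicity of the kernel and \eqref{cluster} therefore give $\cB\ge-C\kappa^{10}w\sup_{|y|\le E}|q_r'(y)|$. Since $q_r'(y)=E^{-1}[p_r(y+2E)-p_r(y)]$, the supremum is at most $C\min(E^{-1}r^{-1/2},Er^{-3/2})$. The integral of this over $r>0$ is a constant. Proposition \ref{frame} yields $H(s)\ge-C\kappa^{10}w$.

Let $s\in[t-1,t]$. For $y\ge0$ we have $\Delta(y)\le y$, and $\int_0^\infty q_r(y)y\,dy\le Ca^2/E\le C\kappa^6w$. For $y<0$ we have $\Delta(y)=-\#\{k:Y_k-c\le y\}$, and $q_r\ge1/(3E)$ on $[-2E,0]$. Integrating over $[-\kappa^{11}w,0]$, we obtain
\[
\frac{\kappa^{11}w}{3E}\,\#\{k:\ Y_k(s)-c\le-\kappa^{11}w\}\le C\kappa^{10}w.
\]
The number of these particles is thus at most $C\kappa^{11}w$. Restating this bound as explained above, we find a constant $C_0$ for which the following holds. With $n=C_0\kappa^{11}w$ and $h=c-n$,
\begin{equation}\label{few}
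\#\{k:\ Y_k(s)\le h\}\le n,\qquad s_*\le s\le t\wedge\tau.
\end{equation}

\step4 \emph{No particle is far to the left.} Let $K$ be a constant to be chosen, and put
\[
\Lambda=2Kn,\qquad\psi(y)=\frac1y\Big(1-\frac y\Lambda\Big)_+^3,\quad y>0.
\]
The function $\psi$ is $C^2$, convex and non-increasing. It satisfies $\psi''(y)\le2y^{-3}$, and $|\psi'(y)|\ge\frac12y^{-2}$ for $y\le\Lambda/2$. Define the soft edge $\zeta\in(Y_1-\Lambda,Y_1)$ as the unique solution of
\[
\sum_k\psi(y_k)=\frac1K,\qquad y_k=Y_k-\zeta.
\]
Locally, $\zeta$ is a symmetric $C^2$ function of finitely many particles. Implicit differentiation gives
\[
\pi_k:=\partial_k\zeta=\frac{\psi'(y_k)}{\sum_j\psi'(y_j)},\qquad\partial_k^2\zeta=\frac{\sum_j\psi''(y_j)(1_{\{j=k\}}-\pi_k)^2}{\sum_j\psi'(y_j)}.
\]
The weights $\pi_k$ are non-negative and non-increasing, and they sum to one. Hence
\begin{equation}\label{weights}
\sum_k\delta_k\pi_k=\sum_kg_k(\pi_k-\pi_{k+1})\ge g\pi_1,\qquad\sum_k\sigma_k^2\pi_k^2\le C\pi_1.
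\end{equation}

Suppose that $\zeta\le h-\Lambda$. By \eqref{few}, at most $n$ of the $y_k$ are smaller than $\Lambda$. It follows that $\pi_1\ge1/n$, and that $1/K\le n/y_1$, that is, $y_1\le\Lambda/2$. Using $1/y\le8\psi(y)+2/\Lambda$, we get
\[
\sum_j\psi''(y_j)\le\frac2{y_1^2}\sum_{j:\,y_j<\Lambda}\frac1{y_j}\le\frac2{y_1^2}\Big(\frac8K+\frac{2n}\Lambda\Big)\le\frac{36}K|\psi'(y_1)|.
\]
Since $\sum_k(1_{\{j=k\}}-\pi_k)^2\le2$, this gives $\sum_k|\partial_k^2\zeta|\le72\pi_1/K$. Choose $K$ large in terms of $g$ and $\sup_k\sigma_k$. By \eqref{weights}, the drift of $\zeta$ is then at least $g\pi_1/2$ whenever $\zeta\le h-\Lambda$.

Let $s\in[t-1,t]$ be such that $\zeta(s)<h-\Lambda$. Let $s'$ be the last time in $[s_*,s]$ at which $\zeta\ge h-\Lambda$, or $s'=s_*$ if there is none. Put $P=\int_{s'}^s\pi_1$, so that $P\ge(s-s')/n$. Lemma \ref{mart}, applied to the martingale part of $\zeta$ on $[s_*,t]$, gives
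\begin{equation}\label{zeta}
\zeta(s)-\zeta(s')\ge\frac g2P-C\big(w+\sqrt{wP}\big)\ge\frac g4P-Cw.
\end{equation}
We claim that $\zeta(s')\ge h-\Lambda$. If not, then $s'=s_*$. The case $s_*=0$ is impossible, because then $Y_1(0)=c+1$ and so $\zeta(0)>h-\Lambda$. If $s_*>0$, then $\zeta(s_*)\ge c-E-\Lambda$ and $P\ge b^2/(2n)\ge\kappa^{21}w/C$. In that case \eqref{zeta} contradicts $\zeta(s)<h-\Lambda$. The claim follows, and \eqref{zeta} gives $\zeta(s)\ge h-\Lambda-Cw$.

Thus $Y_1(s)>\zeta(s)\ge c-C\kappa^{11}w$ for all $s\in[t-1,t]$ with $s\le\tau$. Together with \eqref{upper}, this proves the proposition.
\end{proof}

\section{Proofs of the main results}\label{sec5}

\subsection{The whole configuration}\label{sec51}

\begin{proof}[Proof of Theorem \ref{main}]
We work on $\mathcal G$, with the standard kernels and the shifts $c=U(s_*,z)$.

\step1 We claim that for every target,
\begin{equation}\label{Hsmall}
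|H(s)|\le C\kappa^{11}w,\qquad s_*\le s\le t\wedge\tau.
\end{equation}
For $I=\zz$ this is contained in Proposition \ref{frame}. For $I=\nn$, Proposition \ref{edge} gives
\begin{equation}\label{eta}
|Y_k-c|\le\eta\rho_b(0),\qquad k\le M,\qquad\text{where }\eta=C\kappa^{11}w\le b/2.
\end{equation}
By \eqref{kernel}, $|q_r''(y)|\le Cr^{-3/2}\rho_b(0)^{-2}$ for $|y|\le\eta\rho_b(0)$ and $r\le b^2$. As $q_r$ is even, it follows that $|\cB|\le C\min(r^{-1/2},\eta^2r^{-3/2})$. The integral of this over $r>0$ is $C\eta$, and Proposition \ref{frame} gives \eqref{Hsmall}.

\step2 We remove the averaging. Fix $t\in\nn$, a time $s\in[t-1,t]$ with $s\le\tau$, and a rank $i$. Put $D=\lceil C_1\kappa^{11}w(t,i)\rceil$, where $C_1$ is a large constant. If $I=\nn$, assume for now that $i\ge3D$.

Consider the targets $(t,z)$ with $z=i\pm D$. For these, $w$ is within a factor two of $w(t,i)$, and $\kappa^2\sqrt r/4\le D\le b$. By \eqref{Delta} and the Gaussian tail, the part of $\int p_r(y-z)\Delta(y)dy$ over $|y-z|>D$ is at most $Cw$ in absolute value. If $I=\nn$, then $z\ge2D$, and \eqref{eta} shows that $\Delta$ vanishes on $(-\infty,-z/2)$ when $C_1$ is large. The reflected term $\int p_r(y+z)\Delta(y)dy$ is then at most $Cw$ in absolute value too. So \eqref{Hsmall} gives
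\begin{equation}\label{local}
\Big|\int_{z-D}^{z+D}p_r(y-z)\Delta(y)\,dy\Big|\le C\kappa^{11}w(t,i)<\frac D2,
\end{equation}
provided that $C_1$ is large enough.

Take $z=i+D$. If $Y_i(s)-c>i+2D$, then $\Delta(y)\ge y-i$ on $[i,i+2D]$, because the particles are ordered. The integral in \eqref{local} is then at least $D/2$, a contradiction. Similarly, take $z=i-D$. If $Y_i(s)-c<i-2D$, then $\Delta(y)\le y-i$ on $[i-2D,i]$, which again contradicts \eqref{local}. For both targets $|c-U(s,i)|\le2\Omega_b$. Hence
\begin{equation}\label{improved}
|e_i(s)|\le C\kappa^{11}w(s,i).
\end{equation}

It remains to treat the lowest ranks when $I=\nn$. Since $x$ is large, the condition $i\ge3D$ holds for all $i\ge i_0:=\lceil8C_1\kappa^{11}w(t,0)\rceil$. For $i<i_0$ we use $Y_1\le Y_i\le Y_{i_0}$, Proposition \ref{edge} and \eqref{improved} at $i_0$. For the target $(t,0)$ we have $|U(s,i)-U(s,0)|\le2\Omega_b$ for all $i\le i_0$. So \eqref{improved} holds for all $i\in I$ and all $s\le\tau$.

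\step3 Suppose that $\tau<T$ for some $T\in\nn$. Apply Lemma \ref{gauss} to the targets $(T,k)$ with $\ell=w$. For large $|k|$ it gives $\sup_{s\le T}|U(s,k)-u_k|\le Cw(0,k)$. With Lemma \ref{crude}, we get $\sup_{s\le T}|e_k(s)|\le Cw(0,k)$ for all but finitely many $k$.

Now fix $\kappa$ large enough for the preceding arguments, and larger than this constant and the one in \eqref{improved}. Only finitely many ranks can then reach the threshold defining $\tau$ before time $T$. By continuity, $|e_k(\tau)|=\kappa^{12}w(\tau,k)$ for some $k$, which contradicts \eqref{improved}. Thus $\tau=\infty$ almost surely on $\mathcal G$, and the theorem follows from \eqref{good}.
\end{proof}

\subsection{A single particle}

\begin{proof}[Proof of Theorem \ref{single}]
(a) By Bernstein's inequality and a union bound over pairs of ranks, there is an $A$ such that, for each $x\ge1$, the inequalities of Assumption \ref{A2} hold with probability at least $1-Ce^{-x}$. This event depends only on the initial positions. We may therefore apply Theorem \ref{main} conditionally on it.

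The theorem of \cite{KMT} states that a centered random walk $(\Sigma_n)$, whose steps have variance $v$ and a finite moment generating function near zero, can be coupled with a standard Brownian motion $\beta$ so that
\[
\pp\Big(\max_{j\le n}|\Sigma_j-\sqrt v\,\beta(j)|>C\log n+y\Big)\le Ce^{-y/C}\qquad\text{for all }n\text{ and }y>0.
\]
Apply it to the spacings on each side of the origin, and take a union bound over dyadic $n$. We obtain a Brownian motion $\beta$ on $\dd$, with $\beta(0)=0$ and independent of $\xi$, such that
\[
|u(y)-u(0)-\sqrt v\,\beta(y)|\le Cw(0,y),\qquad y\in\dd,
\]
with probability at least $1-Ce^{-x}$. Set
\[
\Gamma(t)=\sqrt v\int_\dd\mathbf p_t(0,y)\beta(y)\,dy+\int_0^t\!\!\int_\dd\mathbf p_{t-s}(0,y)\,\xi(ds,dy).
\]
On the event above, $|U(t,0)-u(0)-\Gamma(t)|\le Cw(t,0)$ for all $t$. On $\mathcal G$, Lemma \ref{gauss} gives $|U(t,k)-U(t,0)|\le Cw(t,0)$ for all $t$, with $C$ now depending on $k$. Combined with Theorem \ref{main}, these bounds give the estimate in (a).

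To identify the law of $\Gamma$, note that its second term has covariance
\[
\nu\int_0^{s\wedge t}p_{s+t-2s'}(0)\,ds'=\frac\nu{\sqrt{2\pi}}\big(\sqrt{t+s}-\sqrt{|t-s|}\big).
\]
With independent centered normal variables $Z,Z'$ of variances $s,t$, the first term has covariance
\[
2\nu v\int_0^\infty\pp(Z>y)\pp(Z'>y)\,dy=\frac{\nu v}2\,\ev\big(|Z|+|Z'|-|Z-Z'|\big).
\]
The sum of the two is \eqref{cov}.

(b) The process $e^{-s/4}\Gamma(e^s)$ is stationary and Gaussian. Its variance is $\nu\pi^{-1/2}(1+(\sqrt2-1)v)$, and its covariance is H\"older continuous and decays exponentially. By \cite{Pi}, the upper limit of such a process divided by $\sqrt{2\log s}$ is almost surely its standard deviation. Apply this to $\pm\Gamma$ and use (a).

(c) We use an argument of Erd\H os--R\'enyi type \cite{ER}. By \eqref{ranked},
\[
Y_1(s+h)-Y_1(s)\le\delta_1h+\sigma_1\big(B_1(s+h)-B_1(s)\big).
\]
For an integer $T$ let $h=\varepsilon\log T$, and consider the $\lfloor T/h\rfloor$ consecutive intervals of length $h$ in $[0,T]$. On each of them, independently, the right-hand side is at most $-h$ with probability at least $e^{-Ch}$. This is at least $T^{-1/2}$ if $\varepsilon$ is small. By the Borel--Cantelli lemma, for all large $T$ the particle $Y_1$ drops by at least $h$ on one of these intervals.

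On the other hand, $\ev(\Gamma(s+h)-\Gamma(s))^2\le C\sqrt h$. By a union bound and the Borel--Cantelli lemma, for all large $T$ the increments of $\Gamma$ over these intervals are at most $Ch^{1/4}\sqrt{\log T}=o(h)$ in absolute value. Each of the two statements concerns only one of the processes, so both hold under any coupling. Hence $\sup_{t\le T}|Y_1(t)-\Gamma(t)|\ge h/3$ for all large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}]
Fix $t>0$, and consider independent Brownian paths on $[0,2t]$ started from a unit Poisson process. The law of this collection is invariant under translations, spatial reflection and time reversal. The same is then true of the collection of ordered paths.

Let $f$ be a bounded function of the increments of a path. By the Palm formula, the expected sum of $f$ over the ordered paths that start in $[0,1)$ equals $\ev f(Y_0)$. By translation invariance, it also equals the expected sum over the ordered paths that end in $[0,1)$. So the law of the increments of $Y_0$ is invariant under time reversal, as well as under reflection. Combining the two symmetries, we see that the pair $(Y_0(t),\,Y_0(2t)-Y_0(t))$ is exchangeable. Therefore
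\[
\ev\big[2Y_0(t)-Y_0(2t)\,\big|\,Y_0(2t)\big]=0.
\]
If $Y_0$ were Markov, $Y_0(t)$ and $Y_0(3t)$ would be conditionally independent given $Y_0(2t)$. This would imply $\ev[Y_0(3t)(2Y_0(t)-Y_0(2t))]=0$ for all $t$. However, Theorem \ref{single}(a) gives $\|Y_0(t)-\Gamma(t)\|_{L^2}\le C\log(2+t)$. By \eqref{cov} with $\nu=v=1$,
\[
\lim_{t\to\infty}t^{-1/2}\,\ev\big[Y_0(3t)\big(2Y_0(t)-Y_0(2t)\big)\big]=\frac{3+\sqrt3-3\sqrt2}{\sqrt{2\pi}}\ne0.\qedhere
\]
\end{proof}

\end{document}
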